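\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Partition ranks and Eisenstein-type series as lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bringmann, Pandey, and van Ittersum on the Eisenstein-type series attached to partition ranks. The key point is that these series are polynomials in absolutely convergent lattice sums. Their completions then transform correctly by a change of summation variables, and their derivatives come from one application of the residue theorem. The proof assumes neither the modularity of completed Appell--Lerch sums nor the rank-crank PDE.
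\end{abstract}
\maketitle

\section{Introduction and statement of results}

The classical Eisenstein series are modular because they are sums over a lattice. In this paper, we show that the same explanation applies to the Eisenstein-type series which Bringmann, Pandey, and van Ittersum \cite{BPI} built from partition ranks. We begin by recalling their theorem.

\subsection{Background}
Dyson's {\it rank} \cite{Dys} of a partition is its largest part minus its number of parts. If $N(m,n)$ counts the partitions of $n$ of rank $m$, then
\begin{equation}\label{eq:rank}
R(\zeta;q):=\sum_{\substack{n\ge0\\ m\in\Z}}N(m,n)\zeta^mq^n=\sum_{n\ge0}\frac{q^{n^2}}{(\zeta q)_n(\zeta^{-1}q)_n},
\qquad (a)_n:=\prod_{j=0}^{n-1}\left(1-aq^j\right).
\end{equation}
Throughout, $\tau=u+iv$ lies in the upper half-plane $\h$, $q^x:=e^{2\pi ix\tau}$, and $D:=\frac1{2\pi i}\frac{\partial}{\partial\tau}$. The {\it rank moments} and the {\it Eisenstein series} of even weight $k\geq2$ are, respectively,
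\[
R_k(q):=\sum_{\substack{n\ge0\\ m\in\Z}}m^kN(m,n)q^n,\qquad
G_k(\tau):=-\frac{B_k}{2k}+\sum_{m,n\ge1}m^{k-1}q^{mn}.
\]
Here the $B_k$ are the Bernoulli numbers, and we put $G_k:=0$ for odd $k$. The {\it partition traces} of a sequence of functions $h=\{h_k\}_{k\in\N}$ are
\[
\Tr_n(\phi,h;\tau):=\sum_{\lambda=(1^{m_1},\dots,n^{m_n})\vdash n}\phi(\lambda)\prod_{j=1}^nh_j(\tau)^{m_j},
\qquad \phi(\lambda):=\prod_{j=1}^n\frac{2^{m_j}}{m_j!\,j!^{m_j}}.
\]
A {\it completion} (resp.\ {\it quasi-completion}) of a function $g$ is a real-analytic function with a modular (resp.\ quasimodular) transformation law which tends to $g(\tau)$ as $\overline\tau\to-i\infty$, where $\overline\tau$ is treated as independent of $\tau$. Each one constructed below is the restriction to $w=\overline\tau$ of a holomorphic function of $(\tau,w)\in\h\times(-\h)$, and the limit is taken as $\im(w)\to-\infty$ with $\tau$ fixed.

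Amdeberhan, Griffin, Ono, and Singh \cite{AGOS} expressed the crank moments through traces of $G=\{G_k\}_{k\in\N}$. The counterpart for the rank is \cite[Theorem~1.2]{BPI}, which reads as follows.

\begin{thm}[Bringmann--Pandey--van Ittersum]\label{thm:main}
There is a sequence of functions $f=\{f_k\}_{k\in\N}$ with
\begin{equation}\label{eq:main}
\sum_{k\ge0}R_k(q)\frac{z^k}{k!}=\frac{2\sinh\left(\frac z2\right)}{z(q)_\infty}\sum_{k\ge0}\Tr_k(\phi,f;\tau)z^k
\end{equation}
for which the following hold.
\begin{enumerate}[leftmargin=*,label={\normalfont(\arabic*)}]
\item If $k\ge2$, then $f_k(\tau)\to-\frac{B_k}{2k}$ as $\tau\to i\infty$.
\item Each $f_k$ admits a quasi-completion $f_k^*$ such that, for all $\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\mathrm{SL}_2(\Z)$,
\[
f_k^*\left(\frac{a\tau+b}{c\tau+d}\right)=
\begin{cases}
(c\tau+d)^kf_k^*(\tau)&\text{if }k\ne2,\\
(c\tau+d)^2f_2^*(\tau)+\frac{3ic}{4\pi}(c\tau+d)&\text{if }k=2.
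\end{cases}
\]
\item The operator $D$ maps $\mathcal F:=\Q[f_2,f_4,\dots,G_2,G_4,\dots]$ to itself.
\end{enumerate}
\end{thm}

The proof in \cite{BPI} imports two substantial results. Part (2) is deduced from the transformation law of the rank generating function completed by a series of error functions \cite{Bri}, which rests on Zwegers' theory of Appell--Lerch sums and Mordell integrals \cite{Zw}. Part (3) is deduced from the rank-crank PDE of Atkin and Garvan \cite{AG}. The later work of Rausch \cite{Rau} and of Jin and Jo \cite{JJ} on $k$-ranks relies on the higher level versions of the same two results. Kang, Kim, and Lee \cite{KKL} studied identities such as \eqref{eq:main} by means of Bell polynomials.

\subsection{Main results}
Our proof of Theorem~\ref{thm:main} needs neither of these inputs. For $(m,n)\in\Z^2$ we always write
\[
\omega:=2\pi i(m+n\tau),
\]
and a prime on a sum means that $(m,n)=(0,0)$ is left out. For $k\ge2$, let
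\begin{equation}\label{eq:ek}
e_k(\tau):=\sideset{}{'}\sum_{m,n\in\Z}\frac{(-1)^{m+n}q^{\frac{3n^2}2}}{\omega^k},\qquad
\widehat e_k(\tau):=\sideset{}{'}\sum_{m,n\in\Z}\frac{(-1)^{m+n+mn}e^{-\frac{3\pi|m+n\tau|^2}{2v}}}{\omega^k}.
\end{equation}
The sum of $|\omega|^{-k}$ over $m$ (with $\omega\neq0$) is bounded independently of $n$, locally uniformly in $\tau$. Hence the series $e_k$ converges absolutely and locally uniformly. The same is clear for $\widehat e_k$. Theorem~\ref{thm:main} follows from the next result by taking a logarithm.

\begin{thm}\label{thm:lattice}
The following are true.
\begin{enumerate}[leftmargin=*,label={\normalfont(\arabic*)}]
\item For $z$ near $0$, we have
\[
F(z;\tau):=\frac{z(q)_\infty R(e^z;q)}{2\sinh\left(\frac z2\right)}=1-\sum_{k\ge2}e_k(\tau)z^k.
\]
\item For $k\ge2$, the function $\widehat e_k$ is a completion of $e_k$ of weight $k$ on $\mathrm{SL}_2(\Z)$.
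\item For $k\ge2$, we have
\[
3D(e_k)+3G_2e_k+\binom{k+1}2e_{k+2}+\Tr_{k+2}(\phi,3G;\tau)=0.
\]
\end{enumerate}
\end{thm}

\begin{rems}\hspace{0cm}
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The idea behind $\widehat e_k$ is due to Eguchi and Sugawara \cite{ES}. They rewrote Zwegers' completed Appell--Lerch sums of integral index as lattice sums with a Gaussian factor, which makes the modularity visible. We do not use their identity. Our observation is that Theorem~\ref{thm:main} requires no formula for the non-holomorphic part. It requires only the limit $\overline\tau\to-i\infty$, and in $\widehat e_k$ this limit can be taken term by term.
\item Part (3) is the rank-crank PDE, read one Taylor coefficient at a time. Proofs of that PDE by elliptic functions, partial fractions, or residues are given in \cite{BRZ,BZ,CDG}, and our argument is a variant of these. Working with the $e_k$ reduces it to the vanishing of one sum of residues.
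\item Besides \eqref{eq:rank} and basic complex analysis, the proof of Theorem~\ref{thm:main} quotes only Ramanujan's theorem \cite{Ram} that $\Q[G_2,G_4,\dots]$ is closed under $D$. This is also used in \cite{BPI}.
\end{enumerate}
\end{rems}

A function can have several completions, so we also check that ours are the ones in \cite{BPI}. This is not needed for Theorem~\ref{thm:main}. Define $\widehat f=\{\widehat f_k\}_{k\in\N}$ by the identity of formal power series
\begin{equation}\label{eq:fhat}
\widehat F(z;\tau):=1-\sum_{k\ge2}\widehat e_k(\tau)z^k=:\exp\left(2\sum_{k\ge1}\widehat f_k(\tau)\frac{z^k}{k!}\right).
\end{equation}
Let $L:=-2iv^2\frac{\partial}{\partial\overline\tau}$ and $\eta(\tau):=q^{\frac1{24}}(q)_\infty$, and let $\delta_{k=2}$ be $1$ for $k=2$ and $0$ otherwise. We recover the holomorphic anomaly equation of \cite[Theorem~1.6~(3)]{BPI}.

\begin{thm}\label{thm:anomaly}
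If $k\ge2$, then
\[
L\left(\widehat f_k\right)=-\frac3{8\pi}\delta_{k=2}+\frac{\sqrt3\,k!}{4\sqrt2\,\pi}\sqrt v\,|\eta|^2\,\Tr_{k-2}\left(\phi,-\widehat f;\tau\right).
\]
Consequently, the $\widehat f_k$ coincide with the completions in \cite{BPI}.
\end{thm}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects three classical identities, together with their proofs. Theorems~\ref{thm:main} and \ref{thm:lattice} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:anomaly} in Section~\ref{sec:anomaly}. We close with examples in Section~\ref{sec:examples} and two questions in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partition traces}
Multiplying the series for $\exp(2h_jz^j/j!)$ over all $j\in\N$ gives the cycle index formula
\begin{equation}\label{eq:cycle}
\exp\left(2\sum_{k\ge1}h_k(\tau)\frac{z^k}{k!}\right)=\sum_{k\ge0}\Tr_k(\phi,h;\tau)z^k.
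\end{equation}

\subsection{The theta function}
We normalize Jacobi's theta function as
\[
\Theta(z):=2\sinh\left(\frac z2\right)\frac{(e^zq)_\infty(e^{-z}q)_\infty}{(q)_\infty^2}.
\]
This function is entire, and its zeros are the points $\omega$. The product shows that $\Theta(z+2\pi i)=-\Theta(z)$ and $\Theta(z+2\pi i\tau)=-q^{-\frac12}e^{-z}\Theta(z)$. Iterating, we get
\begin{equation}\label{eq:shift}
\Theta(z+\omega)^{-3}=(-1)^{m+n}q^{\frac{3n^2}2}e^{3nz}\,\Theta(z)^{-3}.
\end{equation}
Near $z=0$, we have
\begin{equation}\label{eq:logs}
\log\frac{2\sinh\left(\frac z2\right)}{z}=\sum_{k\ge2}\frac{B_k}{k}\frac{z^k}{k!},\qquad
\log\frac{(e^zq)_\infty(e^{-z}q)_\infty}{(q)_\infty^2}=-\sum_{m,n\ge1}\frac{e^{mz}+e^{-mz}-2}{m}q^{mn}.
\end{equation}
Adding these gives the well-known formula $\Theta(z)=z\exp(-2\sum_{k\geq2}G_k\frac{z^k}{k!})$ (see \cite{Zag}). Thus, by \eqref{eq:cycle},
\begin{equation}\label{eq:theta}
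z^3\Theta(z)^{-3}=\sum_{k\ge0}\Tr_k(\phi,3G;\tau)z^k=1+3G_2z^2+O\left(z^4\right).
\end{equation}

\subsection{The rank generating function as a Lerch sum}
The following formula is classical (see \cite{AS}). We include the standard argument, which is a case of Bailey's lemma.

\begin{lem}\label{lem:Lerch}
For $\zeta\in\mathbb C^\times\setminus q^\Z$, we have
\[
\frac{(q)_\infty R(\zeta;q)}{1-\zeta}=\sum_{n\in\Z}\frac{(-1)^nq^{\frac{n(3n+1)}2}}{1-\zeta q^n}.
\]
\end{lem}

\begin{proof}
For $N\ge0$, a partial fraction decomposition in $\zeta$ gives
\[
\frac1{(1-\zeta)(\zeta q)_N(\zeta^{-1}q)_N}
=\frac{(-\zeta)^Nq^{-\frac{N(N+1)}2}}{\prod_{|j|\le N}(1-\zeta q^j)}
=\sum_{|n|\le N}\frac{(-1)^nq^{\frac{n(n+1)}2}}{(q)_{N-n}(q)_{N+n}(1-\zeta q^n)}.
\]
Multiply by $q^{N^2}$ and sum over $N$. The double series converges absolutely, and the claim follows from
\[
\sum_{N\ge|n|}\frac{q^{N^2-n^2}}{(q)_{N-n}(q)_{N+n}}=\frac1{(q)_\infty}.
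\]
This last identity counts partitions according to their largest $(N-n)\times(N+n)$ Durfee rectangle.
\end{proof}

\section{Lattice sums and the proof of Theorems~\ref{thm:main} and \ref{thm:lattice}}\label{sec:proof}

\subsection{The Taylor expansion}
We first relate the $e_k$ to the rank.

\begin{proof}[Proof of Theorem~\ref{thm:lattice} {\rm(1)}]
By \eqref{eq:rank}, $R(e^z;q)$ is even in $z$, and so is $F$. Take $\zeta=e^{-z}$ in Lemma~\ref{lem:Lerch} and multiply by $e^{-\frac z2}$. With Euler's expansion $\frac1{2\sinh(z/2)}=\sum_{m\in\Z}\frac{(-1)^m}{z-2\pi im}$ (summed symmetrically), this yields
\[
\frac{F(z;\tau)}z=\sum_{n\in\Z}\frac{(-1)^nq^{\frac{3n^2}2}}{2\sinh\left(\frac z2-\pi in\tau\right)}
=\sum_{n\in\Z}\sum_{m\in\Z}\frac{(-1)^{m+n}q^{\frac{3n^2}2}}{z-\omega}.
\]
The term $(m,n)=(0,0)$ is $\frac1z$. Without it, each inner sum and the outer sum converge uniformly near $z=0$, so Taylor coefficients can be computed termwise. For $k\ge2$, the coefficient of $z^{k-1}$ is therefore $-e_k$. The constant term vanishes because the left-hand side is odd.
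\end{proof}

\subsection{Modularity and completion}
We now turn to the functions $\widehat e_k$.

\begin{proof}[Proof of Theorem~\ref{thm:lattice} {\rm(2)}]
Let $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\mathrm{SL}_2(\Z)$ and $(m',n'):=(dm+bn,cm+an)$. Then
\[
m+n\gamma\tau=\frac{m'+n'\tau}{c\tau+d},\qquad \frac{|m+n\gamma\tau|^2}{\im(\gamma\tau)}=\frac{|m'+n'\tau|^2}{v}.
\]
The sign $(-1)^{m+n+mn}$ equals $1$ exactly on $2\Z^2$, so it is unchanged by the bijection $(m,n)\mapsto(m',n')$. Hence $\widehat e_k(\gamma\tau)=(c\tau+d)^k\widehat e_k(\tau)$.

Next, replace $\overline\tau$ by an independent variable $w\in-\h$. This turns $\widehat e_k$ into
\begin{equation}\label{eq:two}
\sideset{}{'}\sum_{m,n\in\Z}\frac{(-1)^{m+n+mn}e^{-3\pi Q}}{\omega^k},\qquad
Q:=\frac{iAB}{\tau-w},\quad A:=m+n\tau,\quad B:=m+nw.
\end{equation}
We have
\[
\re(Q)=\frac{|\im(w)|\,|A|^2+\im(\tau)\,|B|^2}{|\tau-w|^2}.
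\]
For $n=0$ this is immediate, and for $n\ne0$ it follows from $Q=\frac{inAB}{A-B}=\frac{in(|A|^2B-|B|^2A)}{n^2|\tau-w|^2}$. So $\re(Q)$ is a positive definite quadratic form in $(m,n)$, depending continuously on $(\tau,w)$. Thus \eqref{eq:two} is holomorphic on $\h\times(-\h)$, and $\widehat e_k$ is real-analytic.

If $|\im(w)|\ge\im(\tau)$, then $|A|^2+|B|^2\ge\frac12|A-B|^2$ gives $\re(Q)\ge\frac12\im(\tau)n^2$. The terms of \eqref{eq:two} are then bounded by $|q|^{\frac{3n^2}4}|\omega|^{-k}$, which is summable and independent of $w$. As $\im(w)\to-\infty$, we have
\[
Q\to-in(m+n\tau),\qquad\text{and so}\qquad e^{-3\pi Q}\to(-1)^{mn}q^{\frac{3n^2}2}.
\]
By dominated convergence, \eqref{eq:two} tends to $e_k(\tau)$.
\end{proof}

\subsection{Differential equations}
The formula for $D(e_k)$ says that the residues of $z^{-k}\Theta(z)^{-3}$ add up to zero.

\begin{proof}[Proof of Theorem~\ref{thm:lattice} {\rm(3)}]
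Let $P:=\{2\pi i(x+y\tau):-\frac12\le x,y\le\frac12\}$. The factor $q^{\frac{3n^2}2}e^{3nz}$ in \eqref{eq:shift} is bounded for $n\in\Z$ and $z\in\partial P$. Hence $\Theta^{-3}$ is bounded on the union of the translates $\omega+\partial P$. This union contains the boundary of $(2N+1)P$ for every $N\in\N$, so the integral of $z^{-k}\Theta(z)^{-3}$ along that boundary is $O(N^{1-k})$. Since $k\ge2$, the sum of the residues at the $\omega$ with $|m|,|n|\le N$ tends to $0$ as $N\to\infty$.

By \eqref{eq:theta}, the residue at $0$ is $\Tr_{k+2}(\phi,3G;\tau)$. By \eqref{eq:shift} and \eqref{eq:theta}, the residue at $\omega\ne0$ is the coefficient of $z^2$ in $(-1)^{m+n}q^{\frac{3n^2}2}e^{3nz}(1+3G_2z^2)(\omega+z)^{-k}$, namely
\[
(-1)^{m+n}q^{\frac{3n^2}2}\left(\frac{9n^2}{2\omega^k}-\frac{3kn}{\omega^{k+1}}+\frac{3G_2}{\omega^k}+\binom{k+1}2\frac1{\omega^{k+2}}\right).
\]
Because $D(\omega)=n$, the first two terms together equal $3D\big((-1)^{m+n}q^{\frac{3n^2}2}\omega^{-k}\big)$. The series $e_k$ converges locally uniformly and may be differentiated termwise, so summing over $\omega$ finishes the proof.
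\end{proof}

It remains to pass from the $e_k$ to the $f_k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{BPI}, define the $f_k$ by
\begin{equation}\label{eq:f}
\exp\left(2\sum_{k\ge1}f_k(\tau)\frac{z^k}{k!}\right):=F(z;\tau)=1-\sum_{k\ge2}e_k(\tau)z^k,
\end{equation}
where the second equality is Theorem~\ref{thm:lattice}~(1). Since $F$ is even, $f_k$ and $e_k$ vanish for odd $k$. Identity \eqref{eq:main} follows from \eqref{eq:cycle} and $R(e^z;q)=\sum_{k\ge0}R_k(q)\frac{z^k}{k!}$.

\noindent(1) By \eqref{eq:rank}, $F(z;\tau)\to\frac z{2\sinh(z/2)}$ as $\tau\to i\infty$, uniformly for $|z|\le1$. The first formula in \eqref{eq:logs} now gives $2f_k(\tau)\to-\frac{B_k}k$.

\noindent(2) Taking the logarithm of \eqref{eq:f} expresses $f_k$ as a polynomial over $\Q$ in the $e_j$, which is homogeneous of weight $k$ if $e_j$ has weight $j$. By \eqref{eq:fhat}, $\widehat f_k$ is the same polynomial in the $\widehat e_j$. So, by Theorem~\ref{thm:lattice}~(2), $\widehat f_k$ is a completion of $f_k$ of weight $k$. We set
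\[
f_k^*:=\widehat f_k-\frac{3}{8\pi v}\delta_{k=2}.
\]
This has the required properties, because $\frac1v=\frac{2i}{\tau-\overline\tau}\to0$ as $\overline\tau\to-i\infty$ and $\frac1{\im(\gamma\tau)}=\frac{(c\tau+d)^2}v-2ic(c\tau+d)$.

\noindent(3) By \eqref{eq:f}, the $f_k$ and the $e_k$ generate the same $\Q$-algebra. Hence $\mathcal F=\Q[e_2,e_4,\dots,G_2,G_4,\dots]$. We have $D(e_k)\in\mathcal F$ by Theorem~\ref{thm:lattice}~(3), and $D(G_k)\in\mathcal F$ by Ramanujan's theorem. As $D$ is a derivation, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:anomaly}}\label{sec:anomaly}

The series $\widehat e_k$ also converges for $k\in\{0,1\}$, and $\widehat e_1=0$ by symmetry. Since $m+n\overline\tau=m+n\tau-2inv$, we may write
\begin{equation}\label{eq:ehat}
\widehat e_k(\tau)=\sideset{}{'}\sum_{m,n\in\Z}\frac{(-1)^{m+n}q^{\frac{3n^2}2}}{\omega^k}\,e^{\frac{3\omega^2}{8\pi v}}\qquad(k\ge0).
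\end{equation}
We first evaluate this for $k=0$.

\begin{lem}\label{lem:e0}
We have $1+\widehat e_0=\sqrt{\frac{8v}3}\,|\eta|^2$.
\end{lem}

\begin{proof}
Poisson summation gives
\[
\sum_{m\in\Z}(-1)^me^{-\frac{3\pi(m+n\tau)^2}{2v}}=\sqrt{\frac{2v}3}\sum_{r\in\Z+\frac12}|q|^{\frac{r^2}3}q^{rn}.
\]
Put $t_r:=\sum_{n\in\Z}(-1)^nq^{\frac{(3n+r)^2}6}$, so that $t_{r+3}=-t_r$ and $t_{-r}=t_r$. Splitting $r$ into classes modulo $3$, we obtain from \eqref{eq:ehat} that
\[
1+\widehat e_0=\sqrt{\frac{2v}3}\sum_{r\in\Z+\frac12}\overline{q^{\frac{r^2}6}}\,t_r
=\sqrt{\frac{2v}3}\left(\big|t_{-\frac12}\big|^2+\big|t_{\frac12}\big|^2+\big|t_{\frac32}\big|^2\right).
\]
The two symmetries force $t_{\frac32}=0$, and $t_{\pm\frac12}=\eta$ by Euler's pentagonal number theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anomaly}]
Since $L(\frac1v)=-1$, \eqref{eq:ehat} shows that $L(\widehat e_k)=-\frac3{8\pi}\widehat e_{k-2}$ for $k\ge2$. Hence, by \eqref{eq:fhat},
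\[
2\sum_{k\ge1}L\left(\widehat f_k\right)\frac{z^k}{k!}=\frac{L\big(\widehat F\big)}{\widehat F}=\frac{3z^2}{8\pi}\left(\frac{1+\widehat e_0}{\widehat F}-1\right).
\]
By \eqref{eq:cycle}, we have $1/\widehat F=\sum_{k\ge0}\Tr_k(\phi,-\widehat f;\tau)z^k$. Inserting Lemma~\ref{lem:e0} and comparing coefficients proves the formula.

The completions in \cite{BPI} satisfy the same formula, by Theorem~1.6~(3) there, and its right-hand side involves only indices below $k$. If the two families agree below $k$, then the difference of their $k$-th members is therefore independent of $\overline\tau$. It tends to $f_k-f_k=0$ as $\overline\tau\to-i\infty$, so it vanishes. Both families are zero for $k=1$, and we conclude by induction.
\end{proof}

\section{Examples}\label{sec:examples}

The first cases of \eqref{eq:f} are
\[
f_2=-e_2,\qquad f_4=-12e_4-6e_2^2,\qquad f_6=-360e_6-360e_2e_4-120e_2^3.
\]
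In weight $2$, carrying out the sum over $m$ in \eqref{eq:ek} gives
\[
f_2(\tau)=-\frac1{24}-\sum_{n\ge1}\frac{(-1)^nq^{\frac{n(3n+1)}2}(1+q^n)}{(1-q^n)^2}
=-\frac1{24}+q^2+3q^3+5q^4+7q^5+9q^6+10q^7+\cdots,
\]
with quasi-completion
\[
f_2^*(\tau)=\frac1{4\pi^2}\sideset{}{'}\sum_{m,n\in\Z}\frac{(-1)^{m+n+mn}}{(m+n\tau)^2}\,e^{-\frac{3\pi|m+n\tau|^2}{2v}}-\frac3{8\pi v}.
\]
As $\Tr_4(\phi,3G;\tau)=\frac92G_2^2+\frac14G_4$, the case $k=2$ of Theorem~\ref{thm:lattice}~(3) becomes
\[
D(f_2)=-G_2f_2-\frac{f_2^2}2-\frac{f_4}{12}+\frac{3G_2^2}2+\frac{G_4}{12}.
\]
This identity and the expansion of $f_2$ agree with \cite[Section~5]{BPI}.

\section{Questions for future research}\label{sec:questions}

The lattice sums suggest two further problems.
\begin{enumerate}[leftmargin=*]
\item The proof of Theorem~\ref{thm:lattice}~(2) is unchanged if the number $3$ in \eqref{eq:ek} is replaced by any odd $\ell\in\N$. Do the residues of $z^{-k}\Theta(z)^{-\ell}$ lead to smaller sets of generators for the differential algebras in \cite{Rau}?
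\item In \cite[Section~6]{BPI} it is asked whether $\mathcal F$ is a free algebra. Both $D$ and $L$ act by linear formulas on the generators $e_k$ and $\widehat e_k$, respectively. Can this be used to decide the question?
\end{enumerate}

\end{document}
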